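\documentclass[11pt,a4paper,reqno]{article}
\title{A short proof of the emptiness of some intersections of incidence and secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mg}{\mathcal{M}_g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\maketitle

\begin{abstract}
A theorem of Ungureanu gives a numerical range in which, on a general curve, every divisor subordinate to a complete linear series imposes independent conditions on the residual series. We give a short proof of the full statement, without limit linear series. A counterexample would produce a linear relation between certain sections and their first derivatives. On a rational cuspidal curve this relation can be integrated, and the result is a Wronskian with too many zeros.
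\end{abstract}

\section{Introduction}

Many questions about projective models of a curve ask whether a single divisor can be special for two linear series at once. Take for instance a plane model with $e$ smooth branches through a point. Let $D$ be the preimage of that point, and suppose that the lines through it cut out a complete pencil $l$. Then $D$ fails to impose independent conditions on the residual series $K_C-l$, and $D$ is contained in a member of $l$ exactly when the branches have a common tangent. Counting parameters predicts when a general curve has no such model. This paper is about justifying that prediction for series of any dimension.

\bigskip

We work over $\C$. Let $C$ be a smooth projective curve of genus $g$, let $C_e$ be its $e$-th symmetric product, and let $l$ be a $g^r_d$ on $C$. For $0\le f<e\le d$, the \textit{incidence variety} and the \textit{secant variety} of $l$ are
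\begin{align*}
\Gamma_e(l)&=\{D\in C_e\mid \dim(l-D)\ge 0\},\\
V_e^{e-f}(l)&=\{D\in C_e\mid \dim(l-D)\ge r-e+f\}.
\end{align*}
The first has dimension $\min(r,e)$, and the second has expected dimension
\[ \exp\dim V_e^{e-f}(l)=e-f(r+1-e+f). \]
As usual, $\rho(g,r,d)=g-(r+1)(g-d+r)$.

The enumerative theory of these varieties is described in \cite[Chapter VIII]{ACGH}. Farkas proved that on a general curve $V_e^{e-f}(l)$ is empty for every $l$ as soon as its expected dimension is less than $-\rho(g,r,d)$ \cite[Theorem 0.1]{Fa1}, and he later allowed divisors with prescribed multiplicities \cite{Fa2}. For the complementary existence problem see the recent work of Cela and Lian \cite{CL}. Ungureanu considered the intersection of the two kinds of variety, and her main result \cite[Theorem 1.2]{Un} is the following.

\begin{thm}\label{thm:secant}
Let $C$ be a general curve of genus $g$ and let $l_1=g^{r_1}_{d_1}$ be any complete linear series on $C$ with $\rho(g,r_1,d_1)\ge0$ and $\dim(K_C-l_1)\ge0$. If $f=1$ and
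\begin{equation}\label{eq:hyp}
\dim\Gamma_e(l_1)+\exp\dim V_e^{e-f}(K_C-l_1)\le e-\rho(g,r_1,d_1)-1,
\end{equation}
then $\Gamma_e(l_1)\cap V_e^{e-f}(K_C-l_1)=\emptyset$.
\end{thm}

The only earlier argument known to us is the one in \cite{Un}. It constructs relative secant varieties for limit linear series, selects a special flag curve by means of \cite[Proposition 2.2]{Fa1}, and compares the vanishing sequences of two limit series at a node.\footnote{In \cite[Section 6.2]{Un} the vanishing sequence of $l_1$ is taken to be a subsequence of that of $l_1+D$ on both sides of the node. On the side away from $D$ we can verify this only after a shift by $e$. Nothing below depends on that step.}

Our proof uses one irreducible singular curve, and its tools are first-order deformations and Wronskians. It uses no result of \cite{Un} or \cite{Fa1}, and neither the Brill-Noether nor the Gieseker-Petri theorem. A counterexample on the general curve gives a relation
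\[ \sum v_i\,m_i=0,\qquad \sum v_i'\,m_i=0 \]
between sections $v_i$ of $l_1+D$ and sections $m_i$ of $K_C-l_1+D$. We specialise it to a rational cuspidal curve. There, for a suitable section $v$ of $l_1$, the expression $\sum v_i\int v\,m_i$ behaves like an additional section of $l_1$ near all but $e$ of the cusps, and the Pl\"ucker formula leaves no room for it.

Several ingredients have well-known sources. Obtaining the second equation from the generality of the curve is the method of Arbarello and Cornalba \cite{AC}. Counting zeros of Wronskians on cuspidal curves is due to Eisenbud and Harris \cite{EH}. The idea of separating $D$ from all but $e$ of the cusps is Farkas's \cite{Fa1}, although here it takes the form of a remark on transcendence degrees. Integral operators of the shape $\sum v_i\,\partial^{-1}m_i$ are familiar from the KP hierarchy, whose link with cuspidal curves is explained in \cite{Wi}.

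\bigskip

Section \ref{sec:prelim} rewrites the hypothesis and defines the relations we need. They are constructed in Section \ref{sec:infinitesimal} and specialised to a cuspidal curve in Section \ref{sec:degeneration}. Section \ref{sec:proof} shows that they cannot exist there, which proves Theorem \ref{thm:secant}.

\section{Preliminaries on incidence and secant varieties}\label{sec:prelim}

Write $r=r_1$, $d=d_1$, $l_1=|L|$ and $M=K_C\otimes L^{-1}$, and put
\[ s=h^0(M)=g-d+r,\qquad \rho=g-(r+1)s,\qquad r'=\min(r,e). \]
Since $\exp\dim V_e^{e-1}(|M|)=2e-s-1$, the hypothesis \eqref{eq:hyp} reads
\begin{equation}\label{eq:num}
e+r'+\rho\le s.
\end{equation}
(Reading $\dim\Gamma_e(l_1)$ as $r$, as in \cite{Un}, can only strengthen the hypothesis.) In particular $g\ge s\ge e\ge2$.

A divisor $D\in C_e$ lies in $\Gamma_e(l_1)\cap V_e^{e-1}(K_C-l_1)$ when
\begin{equation}\label{eq:D}
h^0(L(-D))\ge1\quad\text{and}\quad h^0(M(-D))\ge s-e+1.
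\end{equation}
By Riemann-Roch, such a divisor has $h^0(L(D))\ge r+2$ and
\[ h^0(M(D))\ge\max(s,\,s-r+e)=s+e-r'. \]
Together with \eqref{eq:num} this gives
\begin{equation}\label{eq:count}
h^0(M(D))+r\,h^0(M)+h^0(M(-D))\ \ge\ g-\rho+s-r'+1\ >\ g+e.
\end{equation}

\begin{defn}
Let $\deg L=d$, $h^0(L)=r+1$ and $D\in C_e$. A \textit{relation} on $(C,L,D)$ consists of linearly independent sections
\[ v_0,\ldots,v_r\in H^0(L),\qquad v_{r+1}\in H^0(L(D)), \]
and of sections $m_0\in H^0(M(D))$ and $m_1,\ldots,m_{r+1}\in H^0(M)$, not all zero, such that
\begin{equation}\label{eq:rel}
\sum_{i=0}^{r+1}v_i\,m_i=0\quad\text{and}\quad\sum_{i=0}^{r+1}v_i'\,m_i=0.
\end{equation}
\end{defn}

The derivatives are taken in a local coordinate and a local trivialisation of $L$. Given the first equation, the second does not depend on these choices.

Suppose we replace each $v_i$ by a non-zero multiple of itself plus a combination of $v_0,\ldots,v_{i-1}$, keeping the tensor $\sum v_i\otimes m_i$ fixed. Then each $m_i$ is replaced by a combination of $m_i,\ldots,m_{r+1}$, so we again have a relation. We call this a \textit{triangular change}.

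\section{Infinitesimal study of the intersection}\label{sec:infinitesimal}

\begin{prop}\label{prop:relation}
If Theorem \ref{thm:secant} fails for $(g,r,d,e)$, then the general curve of genus $g$ carries a relation.
\end{prop}

\begin{proof}
By assumption there is a family of triples $(C,L,D)$ with $h^0(L)=r+1$ satisfying \eqref{eq:D}, over a smooth irreducible base $S$ that dominates $\Mg$. After a finite base change and shrinking $S$, we may assume that
\begin{itemize}[nosep]
\item $D$ is a fixed combination of disjoint sections $x_1,\ldots,x_n$, with $n\le e$;
\item $h^0(L(jD))$ is constant on $S$ for $j=-1,0,1$;
\item the Kodaira-Spencer map to $H^1(T_C)$ is onto at each point, by generic smoothness.
\end{itemize}
Fix a point of $S$. Let $\Sigma$ be the sheaf of differential operators of order at most one on $L$ whose symbol vanishes at $x_1,\ldots,x_n$, so that
\[ 0\to\oo_C\to\Sigma\to T_C(-x_1-\cdots-x_n)\to0. \]
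These operators preserve each $L(jD)$. A first-order deformation of $(C,L,x_1,\ldots,x_n)$ is obtained by regluing the trivial one with $1+\varepsilon\theta_{\alpha\beta}$, for a cocycle representing a class $\theta\in H^1(\Sigma)$. The same cocycle glues $L(jD)$. Hence a section $v$ of $L(jD)$ extends to the deformation if and only if $\theta\cdot v=0$ in $H^1(L(jD))$ (cf.~\cite[Section 3.3]{Se}).

Let $T\subset H^1(\Sigma)$ be the image of the tangent space of $S$. It surjects onto $H^1(T_C)$, and the kernel of $H^1(\Sigma)\to H^1(T_C)$ has dimension at most $g+n$. Thus $T$ has codimension at most $g+e$. Because the numbers $h^0(L(jD))$ are constant, $\theta\cdot v=0$ for all $\theta\in T$ and all sections $v$ of $L(-D)$, $L$ or $L(D)$.

Choose a basis $v_0,\ldots,v_r$ of $H^0(L)$ with $v_0\in H^0(L(-D))$, and choose $v_{r+1}$ in $H^0(L(D))\setminus H^0(L)$. Consider the linear map
\begin{align*}
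\mu\colon H^0(M(D))\oplus H^0(M)^{\oplus r}\oplus H^0(M(-D))&\longrightarrow\Hom(\Sigma,K_C)=H^1(\Sigma)^\vee,\\
(m_0,\ldots,m_{r+1})&\longmapsto\Bigl(\nabla\mapsto\sum m_i\,\nabla v_i\Bigr).
\end{align*}
Under Serre duality, its value on $\theta$ is $\sum\langle m_i,\theta\cdot v_i\rangle$, which vanishes for $\theta\in T$. So $\mu$ has rank at most $g+e$, and by \eqref{eq:count} its kernel is non-zero. For an element of the kernel, taking $\nabla=1$ and $\nabla=d/dz$ away from $D$ gives \eqref{eq:rel}.
\end{proof}

\section{Degeneration to a cuspidal curve}\label{sec:degeneration}

Fix $q_1,\ldots,q_g\in\C$ that are algebraically independent over $\Q$. Let $X$ be the curve obtained from $\p^1$, with coordinate $z$, by making an ordinary cusp at each $q_i$. We identify the points of $X$ and $\p^1$. At a cusp $q$, with $x=z-q$, the completed local ring is $\C+x^2\C[[x]]$, and the sections of $\omega_X$ are the differentials with at most a double pole and no residue.

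Let $F$ be a torsion-free sheaf of rank one on $X$ with $\chi(F)=d+1-g$. Up to isomorphism, a completed stalk $\widehat F_q$ lies between $\C+x^2\C[[x]]$ and $\C[[x]]$, so it is one of these two modules. Pull $F$ back to $\p^1$, divide by torsion, and twist by the cusps where $F$ is not free. This embeds $F$ in $\oo_{\p^1}(d)$ so that at each cusp either
\[ \text{(a) }\widehat F_q=\phi\cdot(\C+x^2\C[[x]])\text{ for a unit }\phi\in\C[[x]],\qquad\text{or}\qquad\text{(b) }\widehat F_q=x\,\C[[x]]. \]
Global sections of $F$ thereby become polynomials in $z$ of degree at most $d$. Rational sections of $F^*:=\mathcal{H}om(F,\omega_X)$ become rational differentials.

\begin{prop}\label{prop:limit}
Suppose that the general curve of genus $g$ carries a relation. Then there are a sheaf $F$ as above, a set $Z\subset X$ of at most $e$ points, and a solution of \eqref{eq:rel} in sections $v_i$ of $F$ and $m_i$ of $F^*$ over $X\setminus Z$, such that:
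\begin{enumerate}[label=(\roman*),nosep]
\item $v_0,\ldots,v_{r+1}$ are linearly independent and $m_0,\ldots,m_{r+1}$ are not all zero;
\item all these sections, except possibly $v_{r+1}$ and $m_0$, are regular on the whole of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $X$ has planar singularities, so it is smoothable. By openness of versality, the smooth fibres of its versal deformation are dense in $\Mg$. After a finite base change we therefore have a smoothing $\mathscr X\to B$ of $X$, over a discrete valuation ring, whose generic fibre carries $L$, $D$ and a relation. The surface $\mathscr X$ is normal, since its special fibre is reduced. Extend $L$ to a reflexive sheaf $\mathscr L$ on $\mathscr X$. Then $F=\mathscr L|_X$ is torsion-free of rank one, and $\chi(F)=d+1-g$ by flatness. Let $Z$ be the intersection of $X$ with the closure $\overline D$ of $D$.

The elements of the span of the $v_i$ that are regular at the generic point of $X$ form a lattice. Choose a basis of this lattice adapted to the flag $\langle v_0\rangle\subset\langle v_0,v_1\rangle\subset\cdots$. This is a triangular change, after which the $v_i$ have linearly independent restrictions to $X$. Next multiply all the $m_i$ by one power of the uniformiser, so that they are regular at the generic point of $X$ and do not all vanish there.

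The sheaves $\mathscr L$ and $\mathcal{H}om(\mathscr L,\omega_{\mathscr X/B})$ are reflexive. Hence all our sections are regular off $\overline D$, and those other than $v_{r+1}$ and $m_0$ are regular everywhere. Restrict them to $X$. The equations \eqref{eq:rel} persist, as one sees near a smooth point of $X\setminus Z$.
\end{proof}

We need two local facts at a cusp $q$. Both remain true after extending the field of constants. First, the Wronskian of $n+1$ elements of $\widehat F_q$ satisfies
\begin{equation}\label{eq:cusp}
\operatorname{ord}_q\Wr(f_0,\ldots,f_n)\ge n.
\end{equation}
Indeed, if they are independent, then the vanishing sequence of their span is at least $(0,2,3,\ldots,n+1)$. The second fact explains why relations can be integrated.

\begin{lem}\label{lem:integrate}
Let $f_i\in\widehat F_q$ be finitely many elements. Let $y_i$ be Laurent series at $q$ such that each $dy_i$ is the product of a local section of $F$ and a local section of $F^*$. Put $u=\sum f_iy_i$.
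\begin{enumerate}[label=(\roman*),nosep]
\item If $\sum f_i\,dy_i=0$, then $u$ has no pole at $q$.
\item If moreover $\sum f_i'\,dy_i=0$, then $u\in\widehat F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (b), $x^j\,dy_i$ has no residue for any $j\ge0$. So $y_i$ has no pole and $u\in x\,\C[[x]]$.

In case (a) we may divide the $f_i$ by $\phi$ and assume $\phi=1$. Then $f_i'(q)=0$, while $y_i$ has at most a simple pole, with residue $b_i$ say. Under (i), $u'=\sum f_i'y_i$ has no pole, so $u$ has none, and $u'(q)=\sum b_if_i''(q)$. Under (ii), $u''=\sum f_i''y_i$. The number $\sum b_if_i''(q)$ is then the residue of $u''$, which is zero. Hence $u'(q)=0$.
\end{proof}

\section{Intersections of incidence and secant varieties}\label{sec:proof}

Suppose that Theorem \ref{thm:secant} fails, and take $F$, $Z$, $v_i$, $m_i$ from Propositions \ref{prop:relation} and \ref{prop:limit}. We shall derive a contradiction. Primitives of $v_jm_0$ may have logarithms at $Z$, so we begin by finding a disc that avoids $Z$ and contains most of the cusps.

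\subsection{Expansions on a disc}

Translating $z$ by a rational number, we may assume $0\notin Z$. The field $k_0\subset\C$ generated by the finite points of $Z$ has transcendence degree at most $e$. After renumbering, $q_1,\ldots,q_{g-e}$ are therefore part of a transcendence basis of $\C$ over $k_0$. On the field of rational functions in this basis take the absolute value $2^{-\operatorname{ord}}$, where $\operatorname{ord}$ is the order of vanishing at the origin. Extend it to $\C$, and let $\K$ be the completion. This is an algebraically closed non-archimedean field with value group $2^{\Q}$, in which
\[ |q_1|=\cdots=|q_{g-e}|=\tfrac12,\qquad |c|=1\ \text{ for all }c\in k_0\setminus\{0\}. \]
In particular non-zero integers have absolute value $1$, so the residue field has characteristic zero. Fix a real number $R\notin2^{\Q}$ with $\frac12<R<1$. The disc $\Delta=\{|z|<R\}$ contains no point of $Z$, and the number $N$ of cusps in it satisfies
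\begin{equation}\label{eq:N}
N\ge g-e.
\end{equation}

Let $\mathcal H$ be the ring of series $h=\sum_{n\in\mathbb Z}b_nz^n$ over $\K$ such that $|b_n|R^n\to0$ as $|n|\to\infty$, with norm $\|h\|=\max|b_n|R^n$. By the choice of $R$, for $h\ne0$ the maximum is attained at a single $n$. We call $b_nz^n$ the \textit{leading term} of $h$ and write $\nu(h)=n$. Leading terms multiply, and $\mathcal H$ is a field containing $\K(z)$. We say that $h$ is \textit{meromorphic on $\Delta$} if it is a power series in $\mathcal H$ divided by a polynomial. The following properties are elementary.

\begin{enumerate}[label=(E\arabic*)]
\item If $h$ is a polynomial, $\nu(h)$ is its number of roots in $\Delta$. If $h\neq0$ is meromorphic on $\Delta$ without poles there, $\nu(h)$ is at least its number of zeros in $\Delta$. Indeed, $\nu(z-c)$ is $1$ for $c\in\Delta$ and $0$ otherwise. A power series has $\nu\ge0$, and it remains a power series when divided by $z-c$ for a zero $c\in\Delta$.
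\item If $h\,dz/z$ is a rational differential without residues in $\Delta$, then $h$ has no constant term, and the termwise primitive $\sum_{n\ne0}b_nz^n/n$ is meromorphic on $\Delta$. This follows from partial fractions. The primitive has the same norm as $h$.
\item If $\nu(f_0),\ldots,\nu(f_n)$ are distinct, then $\Wr(f_0,\ldots,f_n)\ne0$ and
\[ \nu\bigl(\Wr(f_0,\ldots,f_n)\bigr)=\sum\nu(f_i)-\binom{n+1}{2}. \]
Indeed, the leading terms contribute a non-zero Vandermonde determinant.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:secant}}

Extend the constants to $\K$. By a triangular change, which preserves the conclusions of Proposition \ref{prop:limit}, we may assume that $v_i$ has leading term $z^{a_i}$ with $a_0,\ldots,a_{r+1}$ distinct. To arrange this, subtract from each $v_i$ in turn a combination of the earlier ones that removes its terms in $z^{a_0},\ldots,z^{a_{i-1}}$, and rescale.

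\medskip

\textbf{Step 1. The leading terms of the relation.}
Write $m_i=h_i\,dz/z$, and let $I$ be the set of indices for which $\|v_ih_i\|$ is largest. Elements of equal norm have equal $\nu$. After multiplying all the $m_i$ by one constant, there is thus an integer $\lambda$ such that:
\begin{itemize}[nosep]
\item for $i\in I$, the leading term of $h_i$ is $c_iz^{\lambda-a_i}$ with $|c_i|=1$;
\item for $i\notin I$, we have $\|h_i\|<R^{\lambda-a_i}$.
\end{itemize}
Let $\bar c_i\ne0$ be the class of $c_i$ in the residue field. The coefficients of $z^\lambda$ in the equations $\sum v_ih_i=0$ and $\sum zv_i'h_i=0$ give
\[ \sum_{i\in I}\bar c_i=0,\qquad\sum_{i\in I}a_i\bar c_i=0. \]
Hence $I$ has at least three elements, and we can fix $k\in I$ with $1\le k\le r$. Define a polynomial $P$ over the residue field by
\begin{equation}\label{eq:P}
\sum_{i\in I}\frac{\bar c_i}{t-a_i}=\frac{P(t)}{(t-a_0)\cdots(t-a_{r+1})}.
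\end{equation}
The left side is non-zero and vanishes to order at least three at $t=\infty$. So $P\ne0$ and $\deg P\le r-1$. Note also that $P(a_i)=0$ for $i\notin I$.

There are $r$ indices $j\in\{0,\ldots,r\}$ different from $k$, and the $a_j$ are distinct. We can therefore fix one such $j$ for which
\[ a:=\lambda+a_j\quad\text{satisfies}\quad P(a)\ne0. \]

\medskip

\textbf{Step 2. Integrating the relation.}
Each $v_jm_i$ is a section of $\omega_X$ off $Z$, so it has no residues in $\Delta$. Let $y_i$ be its primitive from (E2). For $i\in I$ the leading term of $v_jh_i$ is $c_iz^{a-a_i}$, so $a\ne a_i$ by (E2). For $i\notin I$ we have $a\ne a_i$ because $P(a_i)=0$. Moreover,
\begin{equation}\label{eq:y}
y_i\text{ has leading term }\frac{c_i\,z^{a-a_i}}{a-a_i}\ \text{ if }i\in I,\qquad \|y_i\|<R^{a-a_i}\ \text{ if }i\notin I.
\end{equation}
Put
\[ u=\sum_{i=0}^{r+1}v_i\,y_i. \]
By \eqref{eq:y} we have $\|u\|\le R^a$, and the coefficient of $z^a$ in $u$ reduces to the value of \eqref{eq:P} at $t=a$, which is non-zero. Thus
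\begin{equation}\label{eq:u}
\nu(u)=a\notin\{a_0,\ldots,a_{r+1}\}.
\end{equation}
The function $u$ is meromorphic on $\Delta$ and regular there away from the cusps. By \eqref{eq:rel} and Lemma \ref{lem:integrate}(ii), it lies in $\widehat F_q$ at every cusp $q\in\Delta$.

\medskip

\textbf{Step 3. The bound $a\le d$.}
Let $y$ be the primitive of $v_km_k$ from (E2). As before, $\lambda\ne0$ and $y$ has leading term $c_kz^\lambda/\lambda$. The sections $v_j$, $v_k$, $m_k$ are regular on all of $X$, because $j\le r$ and $1\le k\le r$. So $y$ and $y_k$ are primitives of global sections of $\omega_X$. They are therefore rational functions with poles only at the cusps, and in particular they are regular at $\infty$. Consider
\[ w=v_j\,y-v_k\,y_k. \]
Since $v_j\,dy-v_k\,dy_k=0$, Lemma \ref{lem:integrate}(i) shows that $w$ has no pole at any cusp. Hence $w$ is a polynomial of degree at most $d$. Its leading term is
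\[ c_k\Bigl(\frac1\lambda-\frac1{a-a_k}\Bigr)z^a, \]
where the bracket is a non-zero rational number because $a-a_k-\lambda=a_j-a_k\ne0$. By (E1), $a=\nu(w)\le d$.

\medskip

\textbf{Step 4. Counting zeros of two Wronskians.}
The Wronskian $W_0=\Wr(v_0,\ldots,v_r)$ is a non-zero polynomial of degree at most
\[ (r+1)(d-r)=rg+\rho. \]
By \eqref{eq:cusp}, at least $r(g-N)$ of its roots lie outside $\Delta$. Hence $\nu(W_0)\le rN+\rho$.

The Wronskian $W_1=\Wr(v_0,\ldots,v_r,u)$ has no poles in $\Delta$. By \eqref{eq:cusp} and Step 2, it vanishes to order at least $r+1$ at each of the $N$ cusps there. Using (E1), (E3), \eqref{eq:u} and Step 3, we obtain
\[ (r+1)N\le\nu(W_1)=\nu(W_0)+a-(r+1)\le rN+\rho+d-r-1. \]
Since $d-r=g-s$, this says $N\le g-s+\rho-1$. By \eqref{eq:N} it follows that $s<e+\rho$, contradicting \eqref{eq:num}. This proves Theorem \ref{thm:secant}.\qed

\begin{rem}
The other emptiness statement of that paper, \cite[Theorem 1.1]{Un}, already has a short proof there, which we recall. It concerns a pencil $|A|$ with Brill-Noether number zero on a general curve, and asserts that $\Gamma_e(|A|)\cap\Gamma_e(|K_C-A|)=\emptyset$ for $e=\deg A-1$. Such a pencil is base point free, and $h^0(K_C-2A)=0$ by the Gieseker-Petri theorem and the base-point-free pencil trick. A divisor in the intersection would have the class $A-x$ for a point $x$ with $h^0(K_C-2A+x)>0$. By Riemann-Roch, $x$ would then be a base point of $|2A|$, which is impossible.
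\end{rem}

\end{document}
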